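\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bg}{\bar{\mathfrak{g}}}
\newcommand{\vpi}{\varpi}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Gder}{G^{\mathrm{der}}}
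\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}

\title{The pigeonhole principle, successive approximation, and lifting odd Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fakhruddin, Khare and Patrikis proved that an odd irreducible mod $p$ Galois
representation valued in a reductive group has a geometric lift once it has
suitable local lifts and $p$ is large. We give a short proof of their theorem,
with all of its conclusions. Of their hypotheses on the residual image we need
only one consequence, that the adjoint splitting field does not contain
$\zeta_p$, and the argument applies to every odd $p$ not dividing the order of
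the fundamental group of the adjoint group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cO$ be the ring of integers of a finite extension $E/\Q_p$, with
uniformizer $\vpi$ and residue field $k$. Let $G$ be a smooth affine group
scheme over $\cO$ whose identity component $G^0$ is split reductive and whose
component group $\pi_0(G)$ is finite \'etale of order prime to $p$. We write
$\Gder$, $Z_{G^0}$ and $\Flag_G$ for the derived group, the center and the flag
variety of $G^0$, and we put $\fg=\Lie\Gder$ and $\bg=\fg/\vpi$.

\subsection{The lifting problem}

Let $F$ be a number field, with absolute Galois group $\Gamma=\Gamma_F$.

\begin{question}\label{question}
Suppose that $\br\colon\Gamma\to G(k)$ lifts to characteristic zero locally at
every prime. Can finitely many given local lifts be approximated by a global
lift that is geometric, that is, finitely ramified and de Rham above $p$?
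\end{question}

The natural setting for a positive answer is that of \emph{odd}
representations: $F$ is totally real, and each complex conjugation has a fixed
space of dimension $\dim\Flag_G$ on $\bg$.

The Galois-theoretic approach begins with Ramakrishna \cite{Ram}, who lifted
two-dimensional representations by allowing ramification at auxiliary primes
chosen to kill a dual Selmer group. Khare, Larsen and Ramakrishna \cite{KLR}
added the doubling method, and Hamblen and Ramakrishna \cite{HR} the use of
auxiliary primes at which $\br$ is trivial. Fakhruddin, Khare and Patrikis
\cite{FKP21} combined these tools with their relative deformation theory to
answer Question \ref{question} for odd irreducible $\br$, arbitrary $G$ and
large $p$. In \cite{FKP22} they simplified their doubling argument and treated
many reducible $\br$, and Nikoloski and Patrikis \cite{NP} have extended the
results to mod $p^n$ representations. In another direction, Luo \cite{Luo} has
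recently constructed finitely ramified lifts, with no de Rham condition, of all
$\mathrm{GL}_n(k)$-valued representations over global fields.

Our purpose is to give a much shorter proof of the main theorem of
\cite{FKP21}.

\subsection{Main theorem}

Throughout, \emph{$p$ is odd and does not divide the order of the center of the
simply connected cover of $\Gder$}. Let $K$ be the splitting field of
$\br \bmod Z_{G^0}$. The \emph{multiplier} of a $G$-valued representation is
its projection to $G/\Gder$. We write $\widehat{\Gder}(\cO)$ for the kernel of
$\Gder(\cO)\to\Gder(k)$.

\begin{thmalph}\label{main}
Let $F$ be totally real, let $\cS$ be a finite set of primes containing those
above $p$, and let $\br\colon\Gamma_{\cS}\to G(k)$ be continuous. Fix a lift
$\mu\colon\Gamma_{\cS}\to(G/\Gder)(\cO)$ of the multiplier of $\br$. Assume:
\begin{enumerate}
\item $\br$ is odd;
\item $\zeta_p\notin K$;
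\item for each $v\in\cS$ we are given a lift $\rho_v\colon\Gamma_v\to G(\cO)$
of $\br|_{\Gamma_v}$ with multiplier $\mu$, which for $v\mid p$ is de Rham with
regular Hodge--Tate cocharacters.
\end{enumerate}
Then there is a finite extension $E'/E$, with ring of integers $\cO'$, that
depends only on the $\rho_v$ and has the following property. Let $t_0\ge1$. For
each $v\in\cS$ let $C_v$ be an irreducible component, containing $\rho_v$, of
the generic fiber of the ring of lifts with multiplier $\mu$ and, if $v\mid p$,
with the inertial and Hodge types of $\rho_v$. Then $\br$ has a finitely
ramified lift $\rho\colon\Gamma\to G(\cO')$ with multiplier $\mu$ such that
\begin{itemize}
\item the image of $\rho$ contains $\widehat{\Gder}(\cO')$;
\item for all $v\in\cS$, the restriction $\rho|_{\Gamma_v}$ lies on $C_v$ and
is congruent modulo $\vpi^{t_0}$ to a $\widehat{\Gder}(\cO')$-conjugate of
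$\rho_v$.
\end{itemize}
In particular $\rho$ is geometric.
\end{thmalph}

\begin{rmk}
This contains \cite[Theorem A = Theorem 6.11]{FKP21}, which has the same
conclusion. That theorem takes $p\gg_G0$ and assumes, instead of (2), that
$\br$ is absolutely irreducible over $\widetilde F(\zeta_p)$ and that
$[\widetilde F(\zeta_p):\widetilde F]>a_G$. Here $\widetilde F$ is the
splitting field of $\br\bmod G^0$, and the defining property of the constant
$a_G$ is that no absolutely irreducible subgroup of $(G^0/Z_{G^0})(k)$ has a
cyclic quotient of order at least $a_G$. Under these hypotheses
$\Gal(K/\widetilde F)$ is such a subgroup, so the cyclic extension
$\widetilde F(\zeta_p)/\widetilde F$ is not contained in $K$, and (2) holds.
\end{rmk}

\subsection{Strategy of proof and relation to earlier work}

The plan is that of \cite{FKP21}. One first lifts $\br$ modulo a high power of
$\vpi$, adding primes of ramification at each stage. One then fixes the set of
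primes and passes to a limit. We explain what changes in each part.

\subsubsection*{\textbf{Step 1: Lifting modulo $\vpi^N$}}
A cocycle $h$ that corrects a lift at the old primes must ramify at new primes
$w$. Since $h$ depends on $w$, the \v{C}ebotarev theorem does not control its
value on Frobenius at $w$. The doubling method gets around this by combining
two cocycles. In \cite[\S5]{FKP21} and \cite[\S3]{FKP22} these are drawn from
families fixed in advance, their mutual values are computed by reciprocity
against auxiliary dual cocycles, and a good pair is found by a density argument
on tuples of primes that rests on the linear disjointness of many fields.

We construct the cocycles one after another. The values of each at the earlier
primes are then just further local conditions, and a good pair exists by the
pigeonhole principle. This device and hypothesis (2) both come from Neukirch's
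work on solvable embedding problems \cite{Neu}; see also \cite{SW}, and
\cite[\S5]{Luo} for a related successive choice of cocycles. What makes it
effective here is that (2) passes to every $p$-extension of $K$. A single
interpolation lemma therefore applies, unchanged, at every stage of both the
pigeonhole argument and the induction on $N$. We never have to examine the
structure of $\bg$ as a Galois module, so the finite group theory of
\cite[Appendix A]{FKP21} is not needed.

\subsubsection*{\textbf{Step 2: Passage to characteristic zero}}
The idea of killing only the reduction modulo $\vpi$ of a dual Selmer group
modulo $\vpi^m$, and the induction that exploits this, are taken from
\cite[\S6]{FKP21}. The simplification lies in the choice of primes. We show
that a Selmer class of maximal order is detected by \emph{every} root direction
(Lemma \ref{detect}), so the direction need only be adapted to the dual class.
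This removes the general position and point counting arguments of
\cite[Proposition 6.8]{FKP21}. Whitehead's first lemma suffices in place of
Lazard's results on the cohomology of $p$-adic Lie groups.

\subsubsection*{\textbf{The local theory}}
Each local condition is a family of lifts over a power series ring, which we
call a chart. One instance of Taylor's formula (Lemma \ref{taylor}) then does
the work of both \cite[Lemma 3.5]{FKP21} and \cite[Proposition 4.7]{FKP21}.
The primes at which we introduce ramification, in either step, all carry the
same kind of lift.

\smallskip
No result of \cite{FKP21}, of its sequels or of \cite{Neu} is used in the proof.
The arithmetic inputs are the \v{C}ebotarev theorem, Poitou--Tate duality
(\S\ref{duality}), and the dimension formula for local lifting rings (Theorem
\ref{BG}), all of which are also inputs to \cite{FKP21}. Section \ref{prelim}
contains preliminaries, and \S\S\ref{trivial}--\ref{generic} contain the local
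theory. Steps 1 and 2 occupy \S\ref{doubling} and \S\ref{relative}.

\subsection{Notation and conventions}

Homomorphisms and cochains are continuous. For a finite set $\cT$ of (finite)
primes, $\Gamma_\cT$ is the Galois group of the maximal extension of $F$
unramified outside $\cT$ and infinity. We write
$\kappa\colon\Gamma\to\Z_p^\times$ for the cyclotomic character. The
decomposition group $\Gamma_v\subset\Gamma$ and an arithmetic Frobenius element
$\sigma_v\in\Gamma_v$ are chosen when the prime $v$ is introduced. Thus the
\v{C}ebotarev theorem allows us to prescribe the image of $\sigma_v$ in any
finite quotient of $\Gamma$, and not just its conjugacy class. The norm of $v$
is $q_v$.

Put $\cG_n=\ker(\Gder(\cO)\to\Gder(\cO/\vpi^n))$. For $m\le n$ we have
$\fg/\vpi^m\cong\cG_n/\cG_{n+m}$, and we write this isomorphism as
$X\mapsto1+\vpi^nX$. If $\rho$ is a representation modulo $\vpi^{n+m}$, then
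the representations with the same multiplier and the same reduction modulo
$\vpi^n$ are the $(1+\vpi^nh)\rho$, for $h$ a cocycle valued in $\fg/\vpi^m$.

\section{Deformation theory preliminaries}\label{prelim}

\subsection{Large images and adjoint groups}\label{adjoint}

By our assumption on $p$, the algebra $\bg$ is spanned by root vectors
$X_\beta$ and coroots $H_\beta$. It is perfect, since
$[X_\beta,X_{-\beta}]=\pm H_\beta$ and $[H_\beta,X_\beta]=2X_\beta$. The
commutator induces the Lie bracket
$\cG_1/\cG_2\times\cG_n/\cG_{n+1}\to\cG_{n+1}/\cG_{n+2}$, and so
\begin{equation}\label{comm}
\overline{[\cG_1,\cG_1]}=\cG_2.
\end{equation}
In particular, any elements of the pro-$p$ group $\cG_1$ that generate
$\cG_1/\cG_2$ are topological generators. For $2\le n\le\infty$, we call a lift
of $\br$ modulo $\vpi^n$ \emph{large} if its image contains $\cG_1/\cG_n$
(where $\vpi^\infty=0$).

\begin{lemma}\label{large}
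There are finitely many primes $v\notin\cS$, and unramified lifts $\rho_v$ with
multiplier $\mu$, with the following property. A lift $\rho$ modulo $\vpi^n$
with multiplier $\mu$ is large if, at each of these primes, it is congruent
modulo $\vpi^2$ to a $\cG_1$-conjugate of $\rho_v$.
\end{lemma}

\begin{proof}
The group $\mu(\ker\br)$ is a finitely generated abelian pro-$p$ group, so its
$p$-th powers form an open subgroup. Hence there are infinitely many $v$ with
$\sigma_v\in\ker\br$ and $\mu(\sigma_v)=\mu(\gamma_v)^p$ for some
$\gamma_v\in\ker\br$. They satisfy $\mu(\sigma_v)\equiv1\bmod\vpi^2$. Take one
such $v$ for each element of $\cG_1/\cG_2$, and let $\rho_v(\sigma_v)$ be a lift
of that element with multiplier $\mu(\sigma_v)$. The kernel of
$G(\cO/\vpi^2)\to G(k)$ is abelian of exponent $p$. So the elements
$\rho(\sigma_v\gamma_v^{-p})$, which lie in $\cG_1/\cG_n$, cover $\cG_1/\cG_2$.
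\end{proof}

As in \cite[Claim 6.13]{FKP21}, we shall treat the simple factors of $G$ one
orbit at a time. Replacing $G$ by an open subgroup, which does not change the
lifts, we may assume that $\pi_0(G)$ is constant and that $\br$ surjects onto
it. For each orbit $i$ of $\pi_0(G)$ on the simple factors of $G^0/Z_{G^0}$,
let $G_i$ be the quotient of $G/Z_{G^0}$ by the factors outside $i$, and let
$\br_i$ be the projection of $\br$. The map from $G$ to the fiber product over
$\pi_0(G)$ of $G/\Gder$ and the $G_i$ is finite \'etale, its kernel being the
center of $\Gder$. So, globally or locally, and over any complete local
coefficient ring, there is a bijection
\begin{equation}\label{product}
\{\text{lifts of $\br$ with multiplier $\mu$}\}
\;\cong\;\prod_i\{\text{lifts of $\br_i$}\}.
\end{equation}
It respects congruences and ramification, and $\cG_1$ is the product of the
corresponding groups for the $G_i$.

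\begin{assumption}\label{simple}
The group $G^0$ is adjoint and non-trivial, $\br(\Gamma)$ permutes its simple
factors transitively, and $\zeta_p\notin K$.
\end{assumption}

\emph{This assumption is in force from now on, except in \S\ref{generic} and in
the proof of Theorem \ref{main}.} Under it, $K$ is the splitting field of
$\br$, and every lift has the same multiplier. The field $F$ may be any number
field until that last proof.

\subsection{Duality}\label{duality}

Fix an isomorphism of groups $\mu_{p^\infty}\cong\Q_p/\Z_p$. Let
$\cT\supset\cS$ be finite, let $A$ be a finite $\Z_p[\Gamma_\cT]$-module, and
put $A^*=\Hom(A,\mu_{p^\infty})$. Write $\langle\ ,\ \rangle$ for the pairing
$A\times A^*\to\Q_p/\Z_p$ and $\langle\ ,\ \rangle_v$ for the local Tate
pairing. Subgroups $\cL_v\subset H^1(\Gamma_v,A)$, $v\in\cT$, define a Selmer
group $\Sel\subset H^1(\Gamma_\cT,A)$, and their annihilators define a dual
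Selmer group $\Sel^*\subset H^1(\Gamma_\cT,A^*)$. Let $\Sha^j_\cT(A)$ be the
group of classes in $H^j(\Gamma_\cT,A)$ that vanish at all $v\in\cT$. We use
the following standard facts; see \cite[\S\S8.6--8.7]{NSW} for the first three
and \cite[Chapter XIV]{LF} for the last.

\begin{enumerate}
\item[(D1)] $\Sha^2_\cT(A)$ is dual to $\Sha^1_\cT(A^*)$.
\item[(D2)] Given $z_v\in H^1(\Gamma_v,A)$ for $v\in\cT$, there is an
$h\in H^1(\Gamma_\cT,A)$ with $h|_{\Gamma_v}\in z_v+\cL_v$ for all $v\in\cT$ if
and only if $\sum_{v\in\cT}\langle z_v,\psi\rangle_v=0$ for all
$\psi\in\Sel^*$. In particular the local pairings of two global classes sum to
zero.
\item[(D3)] (The Greenberg--Wiles formula, for odd $p$.)
\[
\frac{|\Sel|}{|\Sel^*|}=\frac{|H^0(\Gamma,A)|}{|H^0(\Gamma,A^*)|}
\prod_{v\in\cT}\frac{|\cL_v|}{|H^0(\Gamma_v,A)|}
\prod_{v\mid\infty}\frac1{|H^0(\Gamma_v,A)|}.
\]
\item[(D4)] For $v\nmid p$ there is an inertia element $\tau_v$, generating the
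maximal pro-$p$ quotient of inertia, such that
$\langle\phi,\psi\rangle_v=\langle\phi(\tau_v),\psi(\sigma_v)\rangle$ whenever
$\Gamma_v$ acts trivially on $A$ and $A^*$ and $\psi$ is unramified.
\end{enumerate}

\subsection{Roots of unity}

The hypothesis $\zeta_p\notin K$ enters only through the next lemma, an
instance of the familiar argument of Sah.

\begin{lemma}\label{sah}
We have $H^0(\Gamma,\bg^*)=0$. If $L/F$ is a finite Galois extension that is a
$p$-extension of $K$, then every non-zero class in $H^1(\Gamma,\bg^*)$
restricts to a non-zero homomorphism on $\Gamma_{L(\mu_{p^\infty})}$.
\end{lemma}

\begin{proof}
The degree $[K(\zeta_p):K]$ is greater than $1$ and prime to $p$, so
$\zeta_p\notin L$. Some element of $\Gal(L(\mu_{p^\infty})/L)$ therefore acts on
$\bg^*$ by a scalar different from $1$. This element is central in
$\Gal(L(\mu_{p^\infty})/F)$, so all cohomology of that group with coefficients
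in $\bg^*$ vanishes. Now use inflation-restriction.
\end{proof}

\begin{lemma}\label{sha}
After adding finitely many primes to $\cS$, the following holds for all finite
$\cT\supset\cS$ and all $n\ge1$. A lift $\Gamma_\cT\to G(\cO/\vpi^n)$ of $\br$
that lifts modulo $\vpi^{n+1}$ locally at each $v\in\cT$ lifts to a homomorphism
$\Gamma_\cT\to G(\cO/\vpi^{n+1})$.
\end{lemma}

\begin{proof}
The finite group $\Sha^1_\cT(\bg^*)$ can only shrink as $\cT$ grows. By Lemma
\ref{sah}, each of its non-zero elements is non-zero at some prime split in
$K(\zeta_p)$. So we may arrange that it vanishes for all $\cT\supset\cS$. The
obstruction to lifting lies in $\Sha^2_\cT(\bg)$, which then vanishes by (D1).
\end{proof}

Fix $b\ge2$ such that $\kappa(\Gamma_K)\supset1+p^{b-1}\Z_p$, and put
\[
U=\cG_2\times(1+p^b\Z_p)\subset G(\cO)\times\Z_p^\times.
\]

\begin{lemma}\label{joint}
Let $\rho_n$ be a lift of $\br$ modulo $\vpi^n$. If $\rho_n$ is large, or if
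$n=2$, then the image of $(\rho_n,\kappa)$ contains $U/\cG_n$.
\end{lemma}

\begin{proof}
The image contains $(\cG_2/\cG_n)\times1$: this is vacuous for $n=2$, and for
large $\rho_n$ it follows from \eqref{comm} by taking commutators. If
$\gamma\in\Gamma_K$ then $\rho_n(\gamma^p)\in\cG_2/\cG_n$, and the values
$\kappa(\gamma^p)$ cover $1+p^b\Z_p$.
\end{proof}

\subsection{Charts}

Let $\rr\colon\Gamma_v\to G(\cO[[y_1,\dots,y_d]])$ be a lift of
$\br|_{\Gamma_v}$. Each $y\in(\vpi\cO)^d$ gives a $G(\cO)$-valued lift
$\rr(y)$. Let $\Gamma_v$ act on $\fg$ through $\rr(0)$. The linear term of
$\rr\cdot\rr(0)^{-1}$ is an $\cO$-linear map
$D\colon\cO^d\to Z^1(\Gamma_v,\fg)$. Put
\[
\Lambda=D(E^d)\cap Z^1(\Gamma_v,\fg).
\]

\begin{defn}
We call $\rr$ a \emph{chart} of dimension $d$, with center $\rr(0)$ and tangent
lattice $\Lambda$, if $D$ is injective and $\Lambda$ contains all coboundaries.
Its \emph{depth} is the least $s\ge0$ with $\vpi^s\Lambda\subset D(\cO^d)$.
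\end{defn}

The lattice $\Lambda$ is free of rank $d$ and saturated in
$Z^1(\Gamma_v,\fg)$. Hence $\Lambda/\vpi^j$ embeds in
$Z^1(\Gamma_v,\fg/\vpi^j)$, and it contains all coboundaries there. A
$\cG_1$-conjugate of a chart is a chart of the same dimension and depth. An
unramified lift $r$ is the center of a chart of dimension $\dim\fg$, obtained
by multiplying $r(\sigma_v)$ by the universal point of the formal group of $G$.

\begin{lemma}\label{taylor}
Let $\rr$ be a chart of depth at most $s$. Let $m\ge1$, $n\ge m+2s$,
$y\in\vpi^{m+s}\cO^d$ and $z\in\Lambda$. Then there is a
$y'\equiv y\bmod\vpi^{n-s}$ such that
\[
\rr(y')\equiv(1+\vpi^nz)\,\rr(y)\pmod{\vpi^{n+m}}.
\]
\end{lemma}

\begin{proof}
Write $\vpi^nz=D(\epsilon)$ with $\epsilon\in\vpi^{n-s}\cO^d$, and put
$y'=y+\epsilon$. Evaluate $\rr(y+\epsilon)\rr(y)^{-1}$ at an element of
$\Gamma_v$. In formal coordinates at the identity of $G$, the result is given
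by integral power series in $(y,\epsilon)$ that vanish for $\epsilon=0$ and
have linear term $D(\epsilon)$. Each remaining monomial is divisible by a
coordinate of $\epsilon$ times a coordinate of $y$ or $\epsilon$, hence by
$\vpi^{n-s}\vpi^{m+s}$.
\end{proof}

\section{Local deformation theory at trivial primes}\label{trivial}

Fix a split maximal torus $T\subset G^0$, with Lie algebra $\mathfrak t$, and a
set of simple roots. Let $u_\beta$ be the root homomorphism with derivative
$X_\beta$. As $G^0$ is adjoint, the simple roots are a basis of the character
group. So there is a cocharacter $\lambda$ with $\alpha(\lambda(q))=q$ for all
simple $\alpha$, and each $\ker\alpha$ is a subtorus. Let
$\ell_\alpha\colon\fg\to\cO$ be the linear form equal to $d\alpha$ on
$\mathfrak t$ and to zero on the root spaces.

A \emph{direction} is a pair $\xi=(g,\alpha)$ with $g\in G^0(\cO)$ and $\alpha$
simple. We write $\lambda_\xi$, $u_\xi$, $X_\xi$, $\ell_\xi$ for the conjugates
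by $g$ of $\lambda$, $u_\alpha$, $X_\alpha$, $\ell_\alpha$.

\begin{lemma}\label{span}
The reductions of the $X_\xi$ generate $\bg$ as an abelian group.
\end{lemma}

\begin{proof}
The subgroup they generate is $G^0(k)$-stable. It contains $kX_\alpha$ for
simple $\alpha$, since $\alpha(T(k))=k^\times$. It then contains all root
spaces, by the action of the Weyl group. Finally, for $x\in k$, the element
$\Ad(u_\beta(1))(xX_{-\beta})$ equals $\pm xH_\beta$ modulo root spaces.
\end{proof}

Following \cite{HR}, call $v\notin\cS$ \emph{trivial} if it splits in
$K(\zeta_p)$. Lifts of $\br|_{\Gamma_v}$ then factor through the maximal pro-$p$
quotient of $\Gamma_v$, which is generated by $\sigma_v$ and $\tau_v$ subject
to the single relation $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{q_v}$.

\begin{defn}
Let $a\ge1$. A trivial prime $v$ has \emph{level} $a$ if
$q_v\equiv1+p^a\bmod p^{a+1}$. The \emph{standard lifts} at $v$ are the
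homomorphisms
\[
r_{\xi,x}\colon\quad\sigma_v\mapsto\lambda_\xi(q_v),\qquad\tau_v\mapsto u_\xi(x),
\]
where $\xi$ is a direction and $x\in\vpi\cO$.
\end{defn}

The set of standard lifts is stable under $\cG_1$-conjugation.

\begin{lemma}\label{standard}
There is an integer $s(a)$ such that each standard lift $r_{\xi,x}$, at each
trivial prime of level $a$, is the center of a chart of dimension $\dim\fg$ and
depth at most $s(a)$. When $x=0$, every $z$ in the tangent lattice of this
chart satisfies
\begin{equation}\label{unramifiedchart}
\ell_\xi(z(\sigma_v))=0,\qquad z(\tau_v)\in\cO X_\xi.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\xi=(1,\alpha)$. Let $\mathbf t$ be the universal point of
the formal group of the torus $\ker\alpha$, and let
$\mathbf g=\prod_\beta u_\beta(y_\beta)$, the product being over all roots. Put
\[
\rr(\sigma_v)=\mathbf g\,\mathbf t\,\lambda(q_v)\,\mathbf g^{-1},\qquad
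\rr(\tau_v)=\mathbf g\,u_\alpha(x+y_0)\,\mathbf g^{-1}.
\]
The relation holds, and there are $\dim\fg$ variables. Over $E$, the map $D$
sends a triple $Y\in\bigoplus_\beta EX_\beta$, $H\in\ker(d\alpha)_E$, $c\in E$
to the cocycle $z$ with
\[
z(\sigma_v)=(1-\Ad\lambda(q_v))Y+H,\qquad
z(\tau_v)=(1-\Ad u_\alpha(x))Y+cX_\alpha.
\]
On $X_\beta$ the operator $1-\Ad\lambda(q_v)$ is the scalar
$1-q_v^{\hgt\beta}$, which has the same valuation as $p^a\hgt\beta$. Let $s(a)$
be the largest of these $\vpi$-adic valuations. Then $D$ is injective, and if
$z$ is integral, so are $H$, $\vpi^{s(a)}Y$, and hence $\vpi^{s(a)}c$.

The coboundary of $Y$ is visibly in $D(E^d)$. The coboundary of an element of
$\mathfrak t$ vanishes on $\sigma_v$ and sends $\tau_v$ into $\cO X_\alpha$, so
it is in $D(E^d)$ too. Setting $x=0$ in the formulas gives
\eqref{unramifiedchart}.
\end{proof}

\section{Generic fibers of local lifting rings}\label{generic}

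We now produce charts at the primes of $\cS$. In this section $G$ is as in
Theorem \ref{main}. Part (2) of the next lemma plays the role of
\cite[Lemma 4.9]{FKP21}.

\begin{lemma}\label{disc}
Let $R$ be a complete noetherian local $\cO$-algebra, and let
$x\colon R\to\cO$ be an $\cO$-point.
\begin{enumerate}
\item If $R[1/p]$ is regular of dimension $d$ at $x$, there is a map
$R\to\cO[[y_1,\dots,y_d]]$ that specializes to $x$ at $y=0$ and identifies the
completed local ring of $R[1/p]$ at $x$ with $E[[y_1,\dots,y_d]]$.
\item If $R$ is a domain and $0\ne f\in R$, there is a finite extension $E'/E$
such that for every $t$ some $x'\colon R\to\cO'$ satisfies
$x'\equiv x\bmod\vpi^t$ and $x'(f)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $R=\cO[[x_1,\dots,x_n]]/J$, with $x$ at the origin. Locally at $x$,
the ideal $J$ is generated by elements $f_1,\dots,f_{n-d}\in J$ whose linear
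terms are independent over $E$. The implicit function theorem
\cite[Part II, Chapter III]{Lie} solves the equations $f_j=0$ by convergent
power series $x_i(y_1,\dots,y_d)$, without constant term and with Jacobian of
rank $d$ at $0$. Rescaling $y$ makes these series integral. If $g\in J$, then
$ug\in(f_1,\dots,f_{n-d})$ for some $u$ with $u(0)\ne0$. As $\cO[[y]]$ is a
domain, $g$ vanishes on our solution too. We obtain a map $R\to\cO[[y]]$ that
is an isomorphism on tangent spaces over $E$, hence on the regular completed
local rings.

(2) We may assume that $x(f)=0$. Divide $R$ by a prime that is maximal among
the primes contained in $\ker x$ and not containing $f$. Every non-zero prime
of the local ring at $x$ now contains $f$, so this local ring has dimension
one. The normalization $\widetilde R$ is finite over $R$, and $x$ extends to a
point $\tilde x\colon\widetilde R\to\cO'$ for some $E'$. The scheme
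$\Spec(\widetilde R\otimes_\cO E')$ is regular of dimension one at $\tilde x$.
Apply (1) to the local factor of $\widetilde R\otimes_\cO\cO'$ containing
$\tilde x$. The image of $f$ in $\cO'[[y]]$ is non-zero, so it has only finitely
many zeros in $\vpi\cO'$. Specialize at any other point of $\vpi^t\cO'$.
\end{proof}

Let $H$ be one of the groups $G$, $G/\Gder$, $G_i$ of \S\ref{adjoint}, and let
$r$ be the projection to $H$ of the lift $\rho_v$ in Theorem \ref{main}. Let
$R_H$ be the reduced, $\cO$-flat quotient of the universal lifting ring of
$\bar r$ whose $\overline E$-points are all lifts if $v\nmid p$, and are the
potentially semistable lifts with the inertial and Hodge types of $r$ if
$v\mid p$. (We enlarge $E$ if necessary so that the types are defined over it,
and replace $C_v$ by a component through $\rho_v$ of its base change.) Put
$X_H=\Spec R_H[1/p]$.

\begin{thm}[{Kisin \cite{Kis}; Bellovin--Gee \cite[Theorem A]{BG}}]\label{BG}
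The scheme $X_H$ is equidimensional of dimension
\[
d_v(H)=\begin{cases}\dim H&\text{if }v\nmid p,\\
\dim H+[F_v:\Q_p]\dim\Flag_H&\text{if }v\mid p.\end{cases}
\]
\end{thm}

For $v\nmid p$ we have taken the union over the finitely many inertial types
that occur. For $v\mid p$ we have used that the Hodge type is regular.

\begin{prop}\label{local}
Let $\rho_v$ and $C_v$ be as in Theorem \ref{main}. Every sufficiently large
finite extension $E'/E$ has the following property. For each $t$ there are
charts $\rr_{v,i}$ over $\cO'$ for the $\br_i|_{\Gamma_v}$, of dimensions
$d_v(G_i)$, such that under the bijection \eqref{product}:
\begin{itemize}
\item $(\rr_{v,i}(0))_i\equiv\rho_v\bmod\vpi^t$;
\item every $\widehat{\Gder}(\cO')$-conjugate of every $(\rr_{v,i}(y_i))_i$
lies on $C_v$.
\end{itemize}
\end{prop}

\begin{proof}
Let $X=\Spec(\widehat\bigotimes_iR_{G_i})[1/p]$, which has dimension
$\sum_id_v(G_i)$. By \eqref{product}, $C_v$ is a closed subset of $X$. It is
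also a component of the fiber of $X_G\to X_{G/\Gder}$ over $\mu|_{\Gamma_v}$,
so
\[
\dim C_v\ge d_v(G)-d_v(G/\Gder)=\sum_id_v(G_i).
\]
Hence $C_v$ is an irreducible component of $X$.

Each $X_{G_i}$ is reduced and excellent, so its regular locus is open and
dense. The points of $X$ that project to a singular point of some $X_{G_i}$
therefore form a closed set of smaller dimension. Choose a non-zero function
$f$ on $C_v$ that vanishes on this set, and apply Lemma \ref{disc}(2) to the
closure of $C_v$. We get a field $E'$, independent of $t$, and a point
$x=(x_i)$ of $C_v$ over $\cO'$ such that $x\equiv\rho_v\bmod\vpi^t$ and each
$x_i$ is a regular point of $X_{G_i}$. Then $X$ is regular at $x$, so $C_v$ is
its only component through $x$.

Lemma \ref{disc}(1), applied over $\cO'$ at $x_i$, gives a family $\rr_{v,i}$
whose derivative is an isomorphism onto the tangent space of $X_{G_i}$ at
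$x_i$. The set of points of $X_{G_i}$ is stable under conjugation by the formal
group of $G_i$, so this tangent space contains the coboundaries. Thus
$\rr_{v,i}$ is a chart. Finally, conjugate each $\rr_{v,i}$ by the universal
point of that formal group. The result is a family in $X$, passing through $x$,
over a power series ring. That ring is a domain, so the family lies on $C_v$.
\end{proof}

\section{The doubling method: lifting modulo $\vpi^N$}\label{doubling}

By Lemma \ref{span}, we can fix finitely many directions $\xi_i$, $i\in I$,
such that the reductions $X_i$ of the $X_{\xi_i}$ generate the abelian group
$\bg$. Classes in $H^1(\Gamma,\bg)$ and $H^1(\Gamma,\bg^*)$ restrict to
homomorphisms on $\Gamma_{K(\zeta_p)}$. In particular they have well-defined
values on $\sigma_w$ and $\tau_w$ for trivial $w$.

\subsection{Interpolating local classes}

The next two results start from the following data:
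\begin{itemize}
\item a finite set $\cT\supset\cS$, and classes $z_v\in H^1(\Gamma_v,\bg)$ for
$v\in\cT$;
\item a field $\Omega=L(\mu_{p^c})$, where $c\ge1$ and $L/F$ is a finite Galois
extension that is a $p$-extension of $K$;
\item elements $\gamma_i\in\Gamma_{K(\zeta_p)}$ for $i\in I$.
\end{itemize}
Say that a prime $w\notin\cT$ has \emph{type} $i$ if it is unramified in
$\Omega$ and $\sigma_w\in\gamma_i\Gamma_\Omega$. Such a prime is trivial.

\begin{lemma}\label{interpolate}
There are distinct primes $w_i$, $i\in I$, with $w_i$ of type $i$, and a class
$h\in H^1(\Gamma_{\cT\cup\{w_i\}},\bg)$, such that $h|_{\Gamma_v}=z_v$ for all
$v\in\cT$ and $h(\tau_{w_i})=X_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $V$ be the finite group $H^1(\Gamma_\cT,\bg^*)$, and consider the
homomorphism
\[
\Theta\colon(\Gamma_{K(\zeta_p)})^I\to\Hom(V,\Q_p/\Z_p),\qquad
\Theta((g_i))(\psi)=\sum_i\langle X_i,\psi(g_i)\rangle.
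\]
It is surjective already on $(\Gamma_\Omega)^I$. Indeed, if $\psi$ is killed by
the image of this subgroup, then $\psi(\Gamma_\Omega)$ is orthogonal to all the
$X_i$, hence zero, and $\psi=0$ by Lemma \ref{sah}. So $\Theta$ is also
surjective on the coset $\prod_i\gamma_i\Gamma_\Omega$. By the \v{C}ebotarev
theorem there are distinct primes $w_i$ of type $i$ with
\[
\sum_{v\in\cT}\langle z_v,\psi\rangle_v
+\sum_i\langle X_i,\psi(\sigma_{w_i})\rangle=0\qquad\text{for all }\psi\in V.
\]
Let $z_{w_i}$ be a local class with $z_{w_i}(\tau_{w_i})=X_i$. Take $\cL_v=0$
for $v\in\cT$, and let $\cL_{w_i}$ consist of the unramified classes. The dual
Selmer group is then $V$. By (D4), the displayed equation is the criterion (D2)
for the existence of $h$.
\end{proof}

With twice as many primes we can control Frobenius as well.

\begin{prop}\label{double}
There are distinct primes $w_i,w_i'$, $i\in I$, with $w_i$ and $w_i'$ of type
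$i$, and a class $h\in H^1(\Gamma_{\cT\cup\{w_i,w_i'\}},\bg)$, such that
$h|_{\Gamma_v}=z_v$ for all $v\in\cT$ and
\[
h(\tau_w)=X_i,\qquad h(\sigma_w)=0\qquad\text{for }w\in\{w_i,w_i'\}.
\]
\end{prop}

\begin{proof}
We construct classes $h_1,h_2,\dots$ and distinct primes $w_{j,i}$ of type $i$
such that, with $A_{j,i}=h_j(\sigma_{w_{j,i}})$:
\begin{enumerate}
\item[(a)] $h_j$ is unramified outside $\cT\cup\{w_{j,i}\}_{i\in I}$, restricts
to $z_v/2$ at each $v\in\cT$, and satisfies $h_j(\tau_{w_{j,i}})=X_i$;
\item[(b)] $h_j(\sigma_{w_{l,i}})=h_l(\sigma_{w_{j,i}})=-A_{l,i}$ for all $l<j$
and all $i$.
\end{enumerate}
Suppose that $h_1,\dots,h_{j-1}$ have been found. The homomorphism
$(h_l)_{l<j}\colon\Gamma_\Omega\to\bg^{j-1}$ is surjective, because it sends
$\tau_{w_{l,i}}$ to the vector with $X_i$ in position $l$ and zero elsewhere.
So we can choose $\gamma_i'\in\gamma_i\Gamma_\Omega$ with
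$h_l(\gamma_i')=-A_{l,i}$ for all $l<j$. Now apply Lemma \ref{interpolate} to
the following data:
\begin{itemize}
\item the set $\cT\cup\{w_{l,i}\}_{l<j,\,i\in I}$, with the class $z_v/2$ at
$v\in\cT$, and the unramified class $\sigma_{w_{l,i}}\mapsto-A_{l,i}$ at
$w_{l,i}$;
\item the field $L'(\mu_{p^c})$, where $L'$ is cut out by the homomorphisms
$h_l|_{\Gamma_L}$, $l<j$; it is again Galois over $F$ and a $p$-extension of
$K$;
\item the elements $\gamma_i'$.
\end{itemize}
The resulting class $h_j$ and primes $w_{j,i}$ satisfy (a) and (b).

The tuples $(A_{j,i})_i$ lie in the finite set $\bg^I$. Hence there are $l<j$
with $A_{l,i}=A_{j,i}$ for all $i$. Take $h=h_l+h_j$, $w_i=w_{l,i}$ and
$w_i'=w_{j,i}$. By (b) we have $h(\sigma_{w_i})=A_{l,i}-A_{l,i}=0$ and
$h(\sigma_{w_i'})=-A_{l,i}+A_{j,i}=0$. The other assertions follow from (a).
\end{proof}

\subsection{Constructing the mod $\vpi^N$ lift}

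Suppose that we are given a $G(\cO)$-valued lift $\rho_v$ at each $v\in\cS$. We
add to $\cS$ the primes and lifts of Lemma \ref{large}, and then the primes of
Lemma \ref{sha}, with arbitrary unramified lifts. Fix $a\ge b$ and put
$q=1+p^a$. Note that $(\lambda_\xi(q),q)\in U$ for every direction $\xi$.

\begin{thm}\label{modN}
For every $n\ge1$ there are a finite set $\cT\supset\cS$, a lift
$\rho_n\colon\Gamma_\cT\to G(\cO/\vpi^n)$ of $\br$, and for each $v\in\cT$ a
lift $r_v\colon\Gamma_v\to G(\cO)$ of $\rho_n|_{\Gamma_v}$, such that:
\begin{itemize}
\item for $v\in\cS$, the lift $r_v$ is $\cG_1$-conjugate to $\rho_v$;
\item each $v\in\cT\setminus\cS$ is trivial of level $a$, and $r_v$ is standard.
\end{itemize}
\end{thm}

\begin{proof}
For $n=1$ take $\cT=\cS$. Given the data for $n$, Lemma \ref{sha} provides a
lift $\rho'\colon\Gamma_\cT\to G(\cO/\vpi^{n+1})$ of $\rho_n$. For $v\in\cT$
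write $r_v\equiv(1+\vpi^nz_v)\rho'|_{\Gamma_v}\bmod\vpi^{n+1}$, with $z_v$ a
cocycle.

Either $n+1=2$, or $\rho'$ is large by Lemma \ref{large}. So Lemma \ref{joint}
gives $\gamma_i\in\Gamma$ with $\rho'(\gamma_i)=\lambda_{\xi_i}(q)$ and
$\kappa(\gamma_i)=q$. Apply Proposition \ref{double}, with $L$ the splitting
field of $\rho'$ and with $c>\max(n,a)$. Represent the resulting class by a
cocycle $h$, and put $\rho_{n+1}=(1+\vpi^nh)\rho'$.

At $v\in\cT$ the cocycles $h$ and $z_v$ differ by a coboundary. So
$\rho_{n+1}|_{\Gamma_v}$ is the reduction of a $\cG_n$-conjugate of $r_v$,
which we take as the new $r_v$. A new prime $w\in\{w_i,w_i'\}$ has
$q_w\equiv q\bmod p^c$, so it has level $a$, and
\[
\rho_{n+1}(\sigma_w)=\lambda_{\xi_i}(q_w),\qquad
\rho_{n+1}(\tau_w)=1+\vpi^nX_i=u_{\xi_i}(\vpi^n).
\]
Thus we may take $r_w=r_{\xi_i,\vpi^n}$.
\end{proof}

\section{Relative deformation theory}\label{relative}

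We prove the following statement, under Assumption \ref{simple}, and then
deduce Theorem \ref{main} from it.

\begin{thm}\label{charts}
For each $v\in\cS$ let $\rr_v$ be a chart, of dimension $d_v$. Suppose that
\[
\delta:=\sum_{v\in\cS}(d_v-\dim\fg)-\sum_{v\mid\infty}\dim_kH^0(\Gamma_v,\bg)\ge0.
\]
Then for every $t\ge1$ there is a finitely ramified lift
$\rho\colon\Gamma\to G(\cO)$ of $\br$ whose restriction to each $\Gamma_v$,
$v\in\cS$, is $\cG_1$-conjugate to $\rr_v(y_v)$ for some
$y_v\equiv0\bmod\vpi^t$.
\end{thm}

\subsection{Detecting cohomology classes}

Given a lift $\rho_N$ modulo $\vpi^N$ and $j\le N$, we write $W_j$ for
$\fg/\vpi^j$ with the action $\Ad\rho_N$. Thus $W_1=\bg$. We put
$\Gamma'=\ker(\rho_N,\kappa)$.

\begin{lemma}\label{detect}
There is an integer $m\ge2$, depending only on $\br$ and $\cO$, with the
following property. Let $N\ge m$, let $\rho_N$ be large, and let
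$\phi\in H^1(\Gamma,W_m)$ satisfy $\vpi^{m-1}\phi\ne0$. Then for every direction
$\xi$ the homomorphism $\ell_\xi\circ\phi\colon\Gamma'\to\cO/\vpi^m$ is
non-zero.
\end{lemma}

\begin{proof}
Let $U$ act on $\fg$ through its first factor. We first show that
$H^1(U,\fg_E)=0$. A cocycle on $\cG_2$ defines a continuous, hence analytic,
homomorphism of $p$-adic Lie groups $\cG_2\to\fg_E\rtimes\cG_2$
\cite[Part II, Chapter V]{Lie}. Its derivative gives a cocycle of the
semisimple $\Q_p$-Lie algebra $\fg_E$, which is a coboundary by Whitehead's
lemma. So the original class vanishes on an open subgroup, and is zero by
corestriction. As $H^0(\cG_2,\fg_E)=0$ too, inflation-restriction gives the
claim.

It follows that one power of $\vpi$ kills $H^1(U,\fg/\vpi^m)$ for all $m$.
Indeed, a cocycle is determined by its values on a finite set of topological
generators of $U$. The relations among the generators impose $\cO$-linear
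equations on these values, the same for $\fg$ as for its quotients, and
finitely many of the equations imply the rest. So there is a three-term complex
of finite free $\cO$-modules whose middle cohomology is the torsion module
$H^1(U,\fg)$, and whose reduction modulo $\vpi^m$ computes $H^1(U,\fg/\vpi^m)$.
The universal coefficient theorem gives the bound.

By Lemma \ref{joint}, the group $\Gamma/\Gamma'$ contains $U/\cG_N$, with index
dividing $[G(\cO)\times\Z_p^\times:U]$. Inflation from $U/\cG_N$ to $U$ is
injective on $H^1$. By restriction and corestriction, there is therefore a
$c_1$, independent of $m$, $N$ and $\rho_N$, such that
\begin{equation}\label{c1}
\vpi^{c_1}H^1(\Gamma/\Gamma',W_m)=0.
\end{equation}

Next let $P\subset G(\cO)$ be the preimage of $\br(\Gamma)$. A $P$-stable
$E$-subspace of $\fg_E$ is an ideal, since $P$ is open. So $\fg_E$ is
irreducible under $P$, by Assumption \ref{simple}. The $\cO$-span of the
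$P$-translates of $\ell_\xi$ thus contains $\vpi^{c_2}\Hom_\cO(\fg,\cO)$ for
some $c_2$. For $\xi=(g,\alpha)$, this span depends only on $\alpha$ and on
$g\bmod\vpi$, so one $c_2$ serves for all $\xi$.

Put $m=c_1+c_2+2$. The subgroup $\phi(\Gamma')\subset W_m$ is $\Gamma$-stable,
and hence $P$-stable because $\rho_N$ is large. If $\ell_\xi$ kills it, so do
all the translates of $\ell_\xi$, and $\vpi^{c_2}\phi(\Gamma')=0$. Then
$\vpi^{c_2}\phi$ is inflated from $\Gamma/\Gamma'$, and \eqref{c1} gives
$\vpi^{c_1+c_2}\phi=0$, contrary to hypothesis.
\end{proof}

We now begin the proof of Theorem \ref{charts}. Put $\rho_v=\rr_v(0)$ and
enlarge $\cS$ as before Theorem \ref{modN}. The new primes carry unramified
charts of dimension $\dim\fg$, so $\delta$ is unchanged. Choose, in this order:
\begin{itemize}
\item $m$ as in Lemma \ref{detect};
\item $a=\max(b,m)$, and $q=1+p^a$;
\item $s$, at least $s(a)$ and at least the depth of each $\rr_v$, $v\in\cS$;
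\item $N=2m+2s+t$.
\end{itemize}
Theorem \ref{modN} gives a set $\cT$, a lift $\rho_N$, and local lifts $r_v$.
The lift $\rho_N$ is large, by Lemma \ref{large}. For $v\in\cS$ we conjugate
$\rr_v$ so that its center is $r_v$. For $v\in\cT\setminus\cS$ we let $\rr_v$
be the chart of Lemma \ref{standard} with center $r_v$. We have arranged that
\begin{equation}\label{setup}
\text{for all $v\in\cT$, the chart $\rr_v$ has depth at most $s$, and }
\rr_v(0)\equiv\rho_N|_{\Gamma_v}\bmod\vpi^N.
\end{equation}

\subsection{Annihilating the relative dual Selmer group}

Let $\Lambda_v$ be the tangent lattice of $\rr_v$. For $j\le m$, let
$\cL_{v,j}$ be the image of $\Lambda_v/\vpi^j$ in $H^1(\Gamma_v,W_j)$, and let
$\Sel_j$ and $\Sel_j^*$ be the Selmer and dual Selmer groups of these local
conditions. Let $\iota\colon\bg\to W_m$ be multiplication by $\vpi^{m-1}$. For
$\psi\in H^1(\Gamma,W_m^*)$, write $\bar\psi\in H^1(\Gamma,\bg^*)$ for its image
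under the dual of $\iota$. The classes $\bar\psi$ with $\psi\in\Sel_m^*$ form
the relative dual Selmer group of \cite{FKP21}. The comparison of levels $m$
and $m-1$ in the next proof follows \cite[Lemma 6.3]{FKP21}; see also
\cite[\S1.2]{Luo}.

\begin{lemma}\label{count}
If $\bar\psi\ne0$ for some $\psi\in\Sel_m^*$, then $\vpi^{m-1}\Sel_m\ne0$.
\end{lemma}

\begin{proof}
Let $\cZ_j$ be the group of cocycles $\Gamma_\cT\to W_j$ whose restrictions lie
in $\Lambda_v/\vpi^j$ for all $v\in\cT$. Then
$\Sel_j=\cZ_j/B^1(\Gamma_\cT,W_j)$. Both locally and globally we have
$|B^1|\cdot|H^0|=|W_j|$. In particular
\[
|\cL_{v,j}|/|H^0(\Gamma_v,W_j)|=|k|^{j(d_v-\dim\fg)},
\]
and this is $1$ for $v\notin\cS$. For $v\mid\infty$ we have
$|H^0(\Gamma_v,W_j)|=|H^0(\Gamma_v,\bg)|^j$, since $p$ is odd. Also
$H^0(\Gamma,W_j^*)=0$ by Lemma \ref{sah}. So (D3) reads
\begin{equation}\label{GW}
|\cZ_j|=|k|^{j(\dim\fg+\delta)}\,|\Sel_j^*|.
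\end{equation}

The sequence $0\to W_{m-1}^*\to W_m^*\to\bg^*\to0$ and the vanishing of
$H^0(\Gamma,\bg^*)$ give an injection $\Sel_{m-1}^*\to\Sel_m^*$. Its image does
not contain $\psi$, so $|\Sel_m^*|>|\Sel_{m-1}^*|$. Since each
$\Lambda_v/\vpi^m$ is free over $\cO/\vpi^m$, multiplication by $\vpi$
identifies $\cZ_{m-1}$ with the kernel of $\vpi^{m-1}$ on $\cZ_m$. By
\eqref{GW},
\[
|\vpi^{m-1}\cZ_m|=|\cZ_m|/|\cZ_{m-1}|>|k|^{\dim\fg}.
\]
But $B^1(\Gamma_\cT,W_m)$ is generated by $\dim\fg$ elements, so its
$\vpi$-torsion has order at most $|k|^{\dim\fg}$. Hence it does not contain
$\vpi^{m-1}\cZ_m$.
\end{proof}

\begin{prop}\label{kill}
By adding to $\cT$ finitely many primes, with charts of dimension $\dim\fg$
satisfying \eqref{setup}, we can arrange that $\bar\psi=0$ for all
$\psi\in\Sel_m^*$.
\end{prop}

\begin{proof}
Suppose that $\psi\in\Sel_m^*$ has $\bar\psi\ne0$. It is enough to find one
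prime whose addition makes the finite group $\Sel_m$ strictly smaller.

By Lemma \ref{sah}, $\bar\psi$ is non-zero on $\Gamma'$. By Lemma \ref{span},
there is a direction $\xi$ such that $\langle X_\xi,\bar\psi(\cdot)\rangle$ is
non-zero on $\Gamma'$. By Lemmas \ref{count} and \ref{detect}, there is a
$\phi\in\Sel_m$ such that $\ell_\xi\circ\phi$ is non-zero on $\Gamma'$.

The elements $\gamma\in\Gamma$ with
$(\rho_N,\kappa)(\gamma)=(\lambda_\xi(q),q)$ form a coset of $\Gamma'$, by Lemma
\ref{joint}. They act trivially on $W_m$ and $W_m^*$, because $a\ge m$. On this
coset, the zero set of each of our two functions is empty or is a coset of a
subgroup of $\Gamma'$ of index at least $p\ge3$. So there is a $\gamma$ at which
neither function vanishes. The \v{C}ebotarev theorem now gives a trivial prime
$w\notin\cT$ of level $a$ such that
\[
\rho_N|_{\Gamma_w}\equiv r_{\xi,0}\bmod\vpi^N,\qquad
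\ell_\xi(\phi(\sigma_w))\ne0,\qquad
\langle X_\xi,\bar\psi(\sigma_w)\rangle\ne0.
\]
Add $w$ to $\cT$, with the chart of Lemma \ref{standard} centered at
$r_{\xi,0}$.

Let $\phi'$ lie in the new Selmer group. By \eqref{unramifiedchart},
$\phi'(\tau_w)$ is a multiple of $X_\xi$. If it is non-zero, we can scale
$\phi'$ so that $\phi'(\tau_w)=\vpi^{m-1}X_\xi$. The classes $\phi'$ and $\psi$
are orthogonal at all the old primes, so (D2) and (D4) give
\[
0=\langle\phi',\psi\rangle_w=\langle\vpi^{m-1}X_\xi,\psi(\sigma_w)\rangle
=\langle X_\xi,\bar\psi(\sigma_w)\rangle,
\]
a contradiction. Hence $\phi'$ is unramified at $w$, and the new Selmer group is
contained in the old one. It does not contain $\phi$, by
\eqref{unramifiedchart}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[End of the proof of Theorem \ref{charts}]
Fix $\cT$ as in Proposition \ref{kill}. The induction that follows is that of
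\cite[Claim 6.14]{FKP21}. For each $n\ge N$ we construct a homomorphism
$\rho_n\colon\Gamma_\cT\to G(\cO/\vpi^n)$, congruent to $\rho_N$ modulo
$\vpi^m$, and points $y_{v,n}\equiv0\bmod\vpi^{m+s+t}$, such that
\[
\rho_n|_{\Gamma_v}\equiv\rr_v(y_{v,n})\bmod\vpi^n\qquad\text{for all }v\in\cT.
\]
By \eqref{setup} we can start with $y_{v,N}=0$.

Given $\rho_n$, Lemma \ref{sha} provides a lift
$\rho'\colon\Gamma_\cT\to G(\cO/\vpi^{n+1})$. Write
$\rho'|_{\Gamma_v}\equiv(1+\vpi^nf_v)\,\rr_v(y_{v,n})$ with
$f_v\in Z^1(\Gamma_v,\bg)$. For every $\psi\in\Sel_m^*$ we have
\[
\sum_{v\in\cT}\langle\iota f_v,\psi\rangle_v
=\sum_{v\in\cT}\langle f_v,\bar\psi\rangle_v=0.
\]
By (D2), and because $\Lambda_v/\vpi^m$ contains the coboundaries, there is a
cocycle $h\colon\Gamma_\cT\to W_m$ such that $z_v:=h|_{\Gamma_v}+\iota f_v$ lies
in $\Lambda_v/\vpi^m$ for all $v\in\cT$. Put $n'=n+1-m$, so that $n'>m+2s+t$,
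and set
\[
\rho_{n+1}=(1+\vpi^{n'}h)\rho'.
\]
This is a homomorphism modulo $\vpi^{n+1}$, and its restriction to $\Gamma_v$
is $(1+\vpi^{n'}z_v)\,\rr_v(y_{v,n})$. By Lemma \ref{taylor}, this restriction
is the reduction of $\rr_v(y_{v,n+1})$ for some
$y_{v,n+1}\equiv y_{v,n}\bmod\vpi^{n'-s}$. This completes the induction.

We have $\rho_{n+1}\equiv\rho_n\bmod\vpi^{n+1-m}$ and
$y_{v,n+1}\equiv y_{v,n}\bmod\vpi^{n+1-m-s}$. So the $\rho_n$ converge to a lift
$\rho\colon\Gamma_\cT\to G(\cO)$, the $y_{v,n}$ converge to points
$y_v\equiv0\bmod\vpi^t$, and $\rho|_{\Gamma_v}=\rr_v(y_v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only finitely many components pass through each $\rho_v$. Choose $E'$ so that
Proposition \ref{local} holds for all of them; this field depends only on the
$\rho_v$. We work over $\cO'$ from now on. Given $t_0$, which we may take to be
at least $2$, and the $C_v$, the proposition gives charts $\rr_{v,i}$ whose
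centers approximate $\rho_v$ modulo $\vpi^{t_0}$. Add to $\cS$ the primes of
Lemma \ref{large} for $G$ over $\cO'$. At these primes use the unramified
charts centered at the projections to the $G_i$ of the lifts given by that
lemma.

Each $\br_i$ satisfies Assumption \ref{simple}, as its splitting field lies in
$K$. It is also odd. To see this, note that the image of a complex conjugation
lifts to an element of order at most $2$ in $G_i(\cO')$, with a fixed space of
the same dimension on the Lie algebra. In characteristic zero this dimension is
at least $\dim\Flag_{G_i}$, by the Iwasawa decomposition. The sum over $i$ of
these inequalities is an equality, since $\br$ is odd. So each of them is an
equality, and for $\br_i$ we find
\[
\delta=\sum_{v\mid p}[F_v:\Q_p]\dim\Flag_{G_i}-[F:\Q]\dim\Flag_{G_i}=0.
\]

Apply Theorem \ref{charts} to each $\br_i$, with $t$ so large that
$y_v\equiv0\bmod\vpi^{t_0}$. By \eqref{product}, the resulting lifts combine
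into a finitely ramified lift $\rho\colon\Gamma\to G(\cO')$ of $\br$ with
multiplier $\mu$. Its restrictions to the primes of $\cS$ are as required by
Proposition \ref{local}, and its image contains $\widehat{\Gder}(\cO')$ by
Lemma \ref{large}.
\end{proof}

\end{document}
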